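\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.0in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb C}
\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\d}{\,\mathrm d}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
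\begin{document}

\title[Finite ensembles of quantum trajectories]{Finite ensembles of quantum trajectories\\ and the Karasik--Wiseman conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An observer who monitors the environment of a Markovian open quantum system can follow its pure state. Karasik and Wiseman conjectured that, for every ergodic master equation, an adaptive measurement can confine this state to a finite set. Later heuristics put the size of that set at about $d^2$ in dimension $d$. We show that both predictions fail in every dimension $d\geq3$. With at most $d-2$ jump operators, a generic weakly damped system admits no finite set at all. With at least $2d-2$ jump operators, a randomization argument shows that a finite set generically exists, but its size is not bounded in terms of $d$. As the damping rate $\gamma$ tends to zero, the minimal size is generically of order $1/\gamma$ for a qutrit. In dimension $d$ it is generically at most $\gamma^{-2(d-2)/(d-1)+o(1)}$, and this exponent is optimal.
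\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}
A Lindblad equation describes an open quantum system averaged over its environment. When the environment is measured, the system follows a random pure state, its quantum trajectory. The law of the trajectory depends on the measurement, while its average does not -- see \cite{WM}. Most measurements lead to trajectories that visit infinitely many states. Karasik and Wiseman \cite{KW} asked whether a measurement that adapts to past outcomes can keep the trajectory in a finite set. Such a set is called a physically realizable ensemble \cite{WV}. If the smallest one has $N$ elements, the system can be tracked exactly with $\log_2N$ classical bits.

In \cite{KW} it is proved that two states suffice for every ergodic qubit. On the basis of a parameter count, it is conjectured there that a finite ensemble exists for every ergodic master equation in every dimension $d$, with $(d-1)^2+1$ as the size at which solutions should appear. Warszawski and Wiseman used symmetries to search for ensembles \cite{WWa}, and gave a computer proof that $N>d$ can occur \cite{WWb}. They also refined the count to include the number of jump operators, and predicted $N\sim d^2$ in the absence of symmetries. To our knowledge, no ergodic system with $N=\infty$ was known, nor any general existence theorem in dimension $d\geq 3$.

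\medskip
In the present article we settle the conjecture. In related work, Benoist, Lill and Vogel \cite{BLV} randomize the measurement performed on the probe, and show that a non-singular randomization is informationally complete. They then study the resulting trajectory through the set of states it can reach, and obtain invariant measures that are spread over the whole state space. We follow them in varying the measurement and studying the reachable set, but for the opposite purpose. An informationally complete family of jumps can be reweighted to cancel any small error in the master equation. When all states can be reached in one jump, a diffuse trajectory can therefore be replaced \emph{exactly} by a finite one. When too few can be reached, the reachable set yields an obstruction.

Our first main result, Theorem~\ref{thm:none}, is this obstruction. A generic weakly damped system with at most $d-2$ jump operators has no finite ensemble. The conjecture thus fails on an open set of such equations in every dimension $d\geq3$.

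Our second main result, Theorem~\ref{thm:finite}, is that the conjecture does hold under an ellipticity condition. This condition is generic when there are at least $2d-2$ jump operators.

Our third main result concerns the size of the ensemble as the damping rate $\gamma$ tends to zero -- see Theorems~\ref{thm:lower} and~\ref{thm:upper}. Generically $N$ is at least of order $1/\gamma$, so no function of $d$ bounds it. With enough jump operators, the generic worst case is
$$\log_2N=\Big(\frac{2(d-2)}{d-1}+o(1)\Big)\log_2\frac1\gamma .$$
The coefficient vanishes at $d=2$, in agreement with \cite{KW}.

Several ingredients have classical ancestors. The order $1/\gamma$ is related to the bound of Dmitriev and Dynkin \cite{DD} on the eigenvalues of a stochastic matrix of given size, which also limits the coherence of stochastic clocks \cite{BS}. Matching the drift and covariance of a nondegenerate diffusion by a Markov chain is standard in numerical analysis \cite{KD}. The cones in Definition~\ref{def:spread} are projections of the factor width cones of \cite{BCPT}. The upper bound uses first order averaging.

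Two questions remain. We do not know whether finite ensembles exist generically when the number of jump operators lies between $d-1$ and $2d-3$, except at weak damping for the last value. We also do not know whether the obstruction persists at strong damping.

\medskip
Section~\ref{sec:setup} fixes the setting and the assumptions, and Section~\ref{sec:main} states the results. Section~\ref{sec:assump} identifies the systems that satisfy the assumptions. The proofs are in Section~\ref{sec:proofs} and examples in Section~\ref{sec:xpl}. Appendix~\ref{app:clock} discretizes linear flows on a torus.

\section{Setup and assumptions}\label{sec:setup}
We consider Lindblad generators on $M_d(\cc)$ with $k\geq1$ jump operators $c=(c_1,\dots,c_k)$ and damping rate $\gamma>0$,
$$\cL(\rho)=-i[H,\rho]+\gamma\cD(\rho),\qquad \cD(\rho)=\sum_{l=1}^k\Big(c_l\rho c_l^*-\tfrac12\{c_l^*c_l,\rho\}\Big).$$
We work in an orthonormal eigenbasis $(e_a)_{a=1}^d$ of $H$, with eigenvalues $E_a$. The words ``open'' and ``almost every'' refer to $(H,c)\in\rr^d\times M_d(\cc)^k$. Put $G=-iH-\frac\gamma2\sum_lc_l^*c_l$. The generator is called irreducible if $G,c_1,\dots,c_k$ have no common nontrivial invariant subspace. It is then ergodic, with a unique invariant state, which has full rank -- see \cite{Ev}.

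Let $\cP$ be the manifold of rank-one orthogonal projectors, and $\|\cdot\|$ the Hilbert--Schmidt norm on matrices. For $P\in\cP$ we write $P=\kb xx$ and $Q=\id-P$, and we set
$$P(t)=e^{-iHt}Pe^{iHt},\qquad \supp P=\{a:x_a\neq0\}.$$
For a set of indices $I$, $\cc^I$ is the span of the $e_a$ with $a\in I$. For $S\subset\cP$, $\cone(S-P)$ is the set of finite combinations of the $P'-P$, $P'\in S$, with nonnegative coefficients. Interiors and balls are taken in the real space of traceless Hermitian matrices. The tangent space of $\cP$ at $P$ consists of the matrices $\kb zx+\kb xz$ with $z\perp x$. These are exactly the traceless Hermitian $Z$ with $QZQ=0$.

\begin{definition}[Realizable ensembles]\label{def:pre}
A nonempty finite set $S\subset\cP$ is realizable if there exist rates $\kappa(P,P')\geq0$, for $P\ne P'$ in $S$, such that
\begin{equation}\label{eq:pre}
\cL(P)=\sum_{P'\in S}\kappa(P,P')(P'-P)\qquad\text{for all }P\in S.
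\end{equation}
We denote by $N$ the smallest size of a realizable set, with $N=\infty$ if there is none.
\end{definition}
This is the criterion of \cite{WV,KW}. Asking in addition that the rates be irreducible does not change $N$, since one may pass to a closed communicating class.

Let $(X_t)$ be the Markov chain with these rates and $\cA f(P)=\sum_{P'}\kappa(P,P')(f(P')-f(P))$ its generator. By \eqref{eq:pre}, the mean of $X_t$ is $e^{t\cL}(X_0)$. Hence the convex hull of $S$ is invariant under $e^{t\cL}$ for $t\geq0$. Define
$$\Gamma(P)=Q\cD(P)Q=\sum_{l=1}^k\kb{Qc_lx}{Qc_lx}.$$
Compressing \eqref{eq:pre} by $Q$, and then taking the trace, gives
\begin{equation}\label{eq:var}
\sum_{P'}\kappa(P,P')\,QP'Q=\gamma\Gamma(P),\qquad \sum_{P'}\kappa(P,P')\|P'-P\|^2=2\gamma\tr\Gamma(P).
\end{equation}
In particular, a jump from $x$ can only land in
$$V_x=\operatorname{span}\{x,c_1x,\dots,c_kx\}.$$
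This space plays the role of the one-step reachable space of \cite{BLV}. Our first two assumptions say that it is as large as possible, or small and in general position.

\begin{definition}[Ellipticity]
The generator is elliptic at $P$ if $V_x=\cc^d$, that is, if $\Gamma(P)$ is positive definite on $x^\perp$.
\end{definition}

\begin{definition}[Transversality]
The pair $(H,c)$ is transverse if the $E_a$ are distinct and, for all $a\neq b$, the vectors $e_a,e_b,c_1e_a,\dots,c_ke_a$ are linearly independent. This requires $k\leq d-2$.
\end{definition}

The next assumption says that the noise creates superpositions of many energy levels. If $|\supp P|=r$, let $\cC(P)$ be the set of finite sums of matrices $\kb{Q\psi}{Q\psi}$, where $\psi$ has at most $r$ nonzero coordinates. This is a finite sum of closed cones of positive matrices, so it is closed.

\begin{definition}[Spreading]\label{def:spread}
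Let $1\leq s\leq d-2$. The pair $(H,c)$ is $s$-spreading if the $E_a$ are distinct and, for every $P$ with $|\supp P|\leq s$, we have $\Gamma(P(t))\notin\cC(P(t))$ for almost every $t\in\rr$.
\end{definition}
For $s=1$, the second condition only says that none of the matrices $\Gamma(\kb{e_a}{e_a})$ is diagonal.

Finally, sharp exponents require an arithmetic condition. For $n\geq2$, call $\alpha\in\rr^{n-1}$ Diophantine if for each $\tau>0$ there is $C>0$ such that
\begin{equation}\label{eq:dio}
\dist(q\alpha,\zz^{n-1})\geq C^{-1}q^{-\frac1{n-1}-\tau},\qquad \dist(h\cdot\alpha,\zz)\geq C^{-1}|h|^{-(n-1)-\tau}
\end{equation}
for all integers $q\geq1$ and all $h\in\zz^{n-1}\setminus\{0\}$.

\begin{definition}[Diophantine Hamiltonians]
Let $d\geq3$ and $n=d-2$. The Hamiltonian $H$ is Diophantine if the gaps $E_a-E_1$, $a\geq2$, are rationally independent and, in case $n\geq2$, the vector $\big((E_{a_j}-E_{a_0})/(E_{a_1}-E_{a_0})\big)_{j=2}^n$ is Diophantine for all distinct indices $a_0,\dots,a_n$.
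\end{definition}
By the Borel--Cantelli lemma, almost every $H$ is Diophantine.

\section{Main results}\label{sec:main}
\subsection{Systems without a finite ensemble}
\begin{theorem}\label{thm:none}
Assume $(H,c)$ is transverse. There exist a neighborhood $\cU$ of $(H,c)$ and $\gamma_0>0$ such that $N=\infty$ for all parameters in $\cU$ and all $\gamma<\gamma_0$.
\end{theorem}
This is proved in Section~\ref{sec:none}. With Proposition~\ref{prop:trans}, it disproves the conjecture of \cite{KW}.
\begin{corollary}
Let $d\geq3$ and $1\leq k\leq d-2$. For almost every $(H,c)$ and all small enough $\gamma$, the generator $\cL$ is irreducible and has no finite realizable ensemble.
\end{corollary}

\subsection{Existence of finite ensembles}
\begin{theorem}\label{thm:finite}
Assume $\cL$ is elliptic at every point of $\cP$. Then $N<\infty$. More precisely, every sufficiently fine finite net of $\cP$ is realizable.
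\end{theorem}
No condition on $H$ or $\gamma$ is needed. By Proposition~\ref{prop:ell}, the theorem applies to almost every $c$ when $k\geq2d-2$. The proof is in Section~\ref{sec:finite}.

\subsection{Size of the ensemble at weak damping}
\begin{theorem}\label{thm:lower}
Let $d\geq3$.
\begin{enumerate}
\item[(a)] Assume $(H,c)$ is $1$-spreading. There exist a neighborhood $\cU$ of $(H,c)$ and $C,\gamma_0>0$ such that $N\geq1/(C\gamma)$ for all parameters in $\cU$ and all $\gamma<\gamma_0$.
\item[(b)] Assume $(H,c)$ is $(d-2)$-spreading. There exists a neighborhood $\cU$ of $(H,c)$ such that, at every point of $\cU$ with a Diophantine Hamiltonian,
$$\liminf_{\gamma\to0}\frac{\log N}{\log(1/\gamma)}\geq\frac{2(d-2)}{d-1}.$$
\end{enumerate}
\end{theorem}

The upper bound only requires ellipticity on the coordinate hyperplanes
$$F_a=\{P\in\cP:x_a=0\},\qquad F=F_1\cup\dots\cup F_d.$$
\begin{theorem}\label{thm:upper}
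Let $d\geq3$. Assume $H$ is Diophantine and $\cL$ is elliptic at every point of $F$. Then
$$\limsup_{\gamma\to0}\frac{\log N}{\log(1/\gamma)}\leq\frac{2(d-2)}{d-1}.$$
If $d=3$, there is $C>0$ such that $N\leq C/\gamma$ for all small $\gamma$.
\end{theorem}
These theorems are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}. Propositions~\ref{prop:ell} and~\ref{prop:spread} turn them into a generic statement.

\begin{corollary}
Let $d\geq3$ and $k\geq2d-3$. For almost every $(H,c)$ there is $C>0$ such that, as $\gamma\to0$,
$$C^{-1}\gamma^{-1}\leq N\leq\gamma^{-\frac{2(d-2)}{d-1}+o(1)}.$$
The exponent on the right is attained at almost every point of a nonempty open set. If $d=3$, then $N$ is of exact order $1/\gamma$ for almost every $(H,c)$.
\end{corollary}

\section{On the assumptions}\label{sec:assump}
We use repeatedly that a nonzero real analytic function on $\rr^m$ vanishes only on a null set.

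\begin{proposition}\label{prop:trans}
If $k\leq d-2$, almost every pair is transverse. For any $k$, if the $E_a$ are distinct and all off-diagonal entries of $c_1$ are nonzero, then $\cL$ is irreducible for all nearby parameters and all small $\gamma$.
\end{proposition}
\begin{proof}
For fixed $a\neq b$, linear independence fails only on the zero set of a nonzero polynomial. If the second claim failed, compactness of the Grassmannians would give, in the limit $\gamma\to0$, a nontrivial subspace invariant under $H$ and $c_1$. Invariance under $H$ makes it some $\cc^I$, and $c_1$ preserves no such subspace.
\end{proof}

\begin{proposition}\label{prop:ell}
Ellipticity on $\cP$ holds for an open set of $c$ of full measure if $k\geq2d-2$. The same is true of ellipticity on $F$ if $k\geq2d-3$.
\end{proposition}
\begin{proof}
Ellipticity fails at $x$ exactly when some $y\neq0$ satisfies $\langle y,x\rangle=0$ and $\langle y,c_lx\rangle=0$ for all $l$. Pairs of orthogonal lines form a compact manifold of real dimension $2(2d-3)$. This drops to $2(2d-4)$ if $x_a=0$ is imposed. For a given pair, the conditions on $c$ define a subspace of real codimension $2k$. The bad set is therefore closed, and it is the smooth image of finitely many manifolds of dimension less than that of $M_d(\cc)^k$.
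\end{proof}

\begin{proposition}\label{prop:spread}
Let $d\geq3$. Almost every pair is $1$-spreading. If the $E_a$ are distinct and all off-diagonal entries of $c_1$ are nonzero, then $(H,(c_1,0,\dots,0))$ is $(d-2)$-spreading.
\end{proposition}
\begin{proof}
For distinct $a,b,b'$, the $(b,b')$ entry of $\Gamma(\kb{e_a}{e_a})$ is the nonzero polynomial $\sum_l(c_l)_{ba}\overline{(c_l)_{b'a}}$. This proves the first claim.

For the second, let $J=\supp P$ have size $r\leq d-2$. Put $x(t)=e^{-iHt}x$ and $y(t)=c_1x(t)$. Since $\Gamma$ has rank at most one, $\Gamma(P(t))\in\cC(P(t))$ implies
$$y(t)\in\cc x(t)+\cc^I\qquad\text{for some $I$ of size $r$}.$$
We show that, for each $I$, this forces a nonzero analytic function of $t$ to vanish. For $b\notin J$, the function $y_b(t)=\sum_{j\in J}(c_1)_{bj}x_je^{-iE_jt}$ is nonzero. This settles the case $I=J$.

If $I\neq J$, choose $a\in J\setminus I$ and $b\notin I$ with $b\neq a$. The inclusion forces $y_ax_b-y_bx_a$ to vanish at $t$. If $b\notin J$, this function equals $-y_bx_a$ and is nonzero. If $b\in J$, we may assume $E_b>E_a$ by symmetry. Let $j\in J$ maximize $E_j$, so that $j\neq a$. The coefficient of $e^{-i(E_j+E_b)t}$ in $y_ax_b-y_bx_a$ is then $(c_1)_{aj}x_jx_b\neq0$.
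\end{proof}

\section{Proof of the main results}\label{sec:proofs}
\subsection{Obstruction: Proof of Theorem~\ref{thm:none}}\label{sec:none}
We first record two constraints. Let $S$ be realizable and $P\in S$. By \eqref{eq:var}, $\kappa(P,P')>0$ implies $x'\in V_x$, where $P'=\kb{x'}{x'}$. Applying both sides of \eqref{eq:pre} to $x$ then gives $\cL(P)x\in V_x$. Since $\cL(P)x-Gx\in V_x$, we get $Gx\in V_x$. Thus
\begin{equation}\label{eq:wedge}
x\wedge c_1x\wedge\dots\wedge c_kx\wedge v=0\qquad\text{for $v=Gx$, and for $v=x'$ if $\kappa(P,P')>0$}.
\end{equation}

Suppose the theorem fails. Then there are parameters converging to $(H,c)$, with $\gamma_j\to0$, whose generators $\cL_j$ have realizable sets $S_j$. Along a subsequence, $S_j$ converges in the Hausdorff distance to a nonempty compact set $S_\infty\subset\cP$.

We claim that $S_\infty$ contains only energy eigenstates. Let $P\in S_\infty$ be the limit of $P_j\in S_j$. For $t\geq0$, the state $e^{t\cL_j}(P_j)$ lies in the convex hull of $S_j$. Hence $P(t)$ lies in the convex hull of $S_\infty$. As $P(t)$ is pure, it belongs to $S_\infty$. By \eqref{eq:wedge}, the homogeneous polynomial map
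$$\Omega(x)=x\wedge c_1x\wedge\dots\wedge c_kx\wedge Hx$$
vanishes on $S_\infty$. So $\Omega(e^{-iHt}x)=0$ for $t\geq0$, and by analyticity for all complex $t$.

Assume $|\supp P|\geq2$, and let $E_a<E_b$ be the two lowest energies in the support. As $\tau\to+\infty$, the vector $e^{-H\tau}x$ is proportional to $e_a+\epsilon(e_b+o(1))$, where $\epsilon=(x_b/x_a)e^{-(E_b-E_a)\tau}$. We may replace $H$ by $H-E_a$ in $\Omega$. Its value at this vector is therefore
$$\epsilon\,(E_b-E_a)\big(e_a\wedge c_1e_a\wedge\dots\wedge c_ke_a\wedge e_b+o(1)\big).$$
This is nonzero for large $\tau$ by transversality, which proves the claim.

Choose $a$ with $\kb{e_a}{e_a}\in S_\infty$, and let $A_j=\{P\in S_j:P_{aa}>1/2\}$. For large $j$ this set is nonempty. Its points tend uniformly to $\kb{e_a}{e_a}$, and the other points of $S_j$ approach the other eigenstates. If a jump left $A_j$ for infinitely many $j$, then \eqref{eq:wedge} would give $e_a\wedge c_1e_a\wedge\dots\wedge c_ke_a\wedge e_b=0$ for some $b\neq a$. Hence no jump leaves $A_j$ when $j$ is large.

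Let $P_j$ minimize $P_{aa}$ over $A_j$. By \eqref{eq:pre}, $\cL_j(P_j)_{aa}\geq0$. The Hamiltonian does not contribute to diagonal entries, so
$$0\leq\gamma_j^{-1}\cL_j(P_j)_{aa}\longrightarrow\cD(\kb{e_a}{e_a})_{aa}=-\tr\Gamma(\kb{e_a}{e_a}).$$
The limit is negative by transversality, a contradiction.\qed

\subsection{Randomization: Proof of Theorem~\ref{thm:finite}}\label{sec:finite}
The proof of the next lemma resembles the randomization in \cite{BLV}. We mix in a small amount of uniformly randomized jumps. Their informational completeness moves the generator into the interior of the cone. Part (ii) is needed in Section~\ref{sec:upper}. A \emph{normal vector} at $P\in F_a$ is a matrix $\zeta\kb{e_a}x+\bar\zeta\kb x{e_a}$ with $\zeta\in\cc$.

\begin{lemma}\label{lem:int}
Assume $\cL$ is elliptic at $P$.
\begin{enumerate}
\item[(i)] The matrix $\cL(P)$ is interior to $\cone(\cP-P)$.
\item[(ii)] If $d\geq3$ and $P\in F_a$, there is a normal vector $Y$ at $P$ such that $\cD(P)-Y$ is interior to $\cone(F-P)$.
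\end{enumerate}
\end{lemma}
\begin{proof}
In case (i), let $M=\cP$ and $Z=\cL(P)$, and let $\mu$ be the uniform measure on $\cP$. In case (ii), let $M=F$ and $Z=\cD(P)$, and let $\mu$ be the sum of the uniform measures on the $F_b$. Put $K=\cone(M-P)$ and
$$Z_0=\int(P'-P)\d\mu(P').$$
We claim that $Z_0$ is interior to $K$. Otherwise some nonzero linear form is nonnegative on $K$ and nonpositive at $Z_0$. Write it as $\tr(B\,\cdot)$, with $B$ Hermitian and $\tr(BP)=0$. Then $\tr(BP')$ is nonnegative on $M$ and has nonpositive integral, so it vanishes on $M$. In case (i) this gives $B=0$. In case (ii) the compression of $B$ to each coordinate hyperplane vanishes, and again $B=0$ because $d\geq3$. This contradiction proves the claim.

By ellipticity, $Q(Z-\epsilon Z_0)Q\geq0$ for small $\epsilon>0$. Write this matrix as $\sum_i\kb{z_i}{z_i}$ with nonzero $z_i\perp x$. Choose $b\in\supp P$ and put $\psi_i=z_i-((z_i)_b/x_b)x$. The $b$-th coordinate of $\psi_i$ vanishes, and $Q\psi_i=z_i$. Hence
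$$Z_1=\sum_i\big(\kb{\psi_i}{\psi_i}-\|\psi_i\|^2P\big)$$
belongs to $K$, and $Z_2=Z-\epsilon Z_0-Z_1$ satisfies $QZ_2Q=0$. So $Z_2$ is tangent to $\cP$ at $P$.

In case (i) put $Y=0$. In case (ii) choose a normal vector $Y$ such that $Z_2-Y$ is tangent to $F_a$. In both cases $Z_2-Y$ is the velocity of a curve in $M$ through $P$, so it lies in the closure of $K$. Thus $Z-Y=\epsilon Z_0+Z_1+(Z_2-Y)$ is interior to $K$.
\end{proof}

Say that $S\subset\cP$ is $\delta$-dense for $M$ if every point of $M$ is within distance $\delta$ of $S$.
\begin{lemma}\label{lem:stab}
Let $Z$ be interior to $\cone(M-P)$. There is $\delta>0$ such that $\cone(S-\tilde P)$ contains the ball $B(Z,\delta)$ whenever $\|\tilde P-P\|\leq\delta$ and $S$ is $\delta$-dense for $M$.
\end{lemma}
\begin{proof}
Take a simplex in the cone with $Z$ in its interior. Each vertex is a nonnegative combination of finitely many $P'-P$ with $P'\in M$. Replace $P$ by $\tilde P$ and each $P'$ by a nearby point of $S$. The vertices move by $O(\delta)$, so for small $\delta$ the new simplex contains $B(Z,\delta)$.
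\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Apply both lemmas at each $P\in\cP$ with $M=\cP$ and $Z=\cL(P)$, and call the resulting constant $\delta_P$. The open sets
$$\{\tilde P:\|\tilde P-P\|<\delta_P,\ \|\cL(\tilde P)-\cL(P)\|<\delta_P\}$$
cover $\cP$. Let $\delta$ be the least constant in a finite subcover. If $S$ is finite and $\delta$-dense for $\cP$, then $\cL(\tilde P)\in\cone(S-\tilde P)$ for every $\tilde P\in S$. This is \eqref{eq:pre}.
\end{proof}

\subsection{Lower bounds: Proof of Theorem~\ref{thm:lower}}\label{sec:lower}
We first show that every ensemble contains a superposition of many levels. We then count the states needed to follow its rotation.

\begin{lemma}\label{lem:spread}
Assume $(H,c)$ is $s$-spreading. There exist a neighborhood $\cU$ of $(H,c)$ and $\eta,\gamma_0>0$ such that, for parameters in $\cU$ and $\gamma<\gamma_0$, every realizable set contains a state with at least $s+1$ diagonal entries larger than $\eta$.
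\end{lemma}
\begin{proof}
Suppose not. Then there are parameters converging to $(H,c)$, with $\gamma_j\to0$, and realizable sets $S_j$ whose states have at most $s$ diagonal entries larger than $1/j$. Let $\pi_j$ be a stationary law of the chain on $S_j$. Along a subsequence, $\pi_j$ converges weakly to a law $\pi$ carried by $\{|\supp P|\leq s\}$.

For smooth $f$, Taylor's formula with \eqref{eq:pre} and \eqref{eq:var} shows that $\cA_jf(P)-\frac{\mathrm d}{\mathrm dt}f(P(t))|_{t=0}$ tends to zero uniformly on $S_j$. Since $\int\cA_jf\d\pi_j=0$, the law $\pi$ is invariant under the flow $P\mapsto P(t)$.

Let $r\leq s$ be the least integer with $\pi(|\supp P|\leq r)=1$. Define
$$g(P)=\sum_{|I|=r+1}\ \prod_{a\in I}P_{aa}.$$
This function is nonnegative, and it vanishes exactly when $|\supp P|\leq r$. So $g$ and its gradient $\nabla g$ on $\cP$ vanish $\pi$-almost everywhere. Moreover, $g$ is invariant under the flow of every diagonal Hamiltonian.

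We now take a limit of the jumps. Let $\mathcal B$ be the compact set of triples $(x,z,\theta)$ with $x,z$ orthonormal and $\theta\in[0,\pi/2]$. A triple determines $P=\kb xx$ and the projector $P_\theta$ onto $x\cos\theta+z\sin\theta$. Every pair $(P,P')$ arises in this way, and $QP_\theta Q=\sin^2\theta\,\kb zz$. The function
$$\Delta(x,z,\theta)=\frac{g(P_\theta)-g(P)-\tr\big(\nabla g(P)(P_\theta-P)\big)}{\sin^2\theta}$$
extends continuously to $\mathcal B$, with value $\frac12\partial_\theta^2g(P_\theta)|_{\theta=0}$ at $\theta=0$. Indeed, the last term of the numerator equals $\sin\theta\cos\theta\;\partial_\theta g(P_\theta)|_{\theta=0}$.

For each pair $P\neq P'$ in $S_j$, choose a triple representing it and give this triple the mass $\gamma_j^{-1}\pi_j(P)\kappa_j(P,P')\sin^2\theta$. By \eqref{eq:var}, the resulting measures $m_j$ have bounded mass. Let $m$ be a weak limit point. Again by \eqref{eq:var},
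$$\int f(P)\kb zz\d m=\int f(P)\Gamma(P)\d\pi\qquad\text{for all continuous }f.$$
Taking traces shows that the marginal of $m$ in $P$ is $\tr\Gamma(P)\d\pi(P)$. We can thus disintegrate $m=\int m_P\d\pi(P)$, and
\begin{equation}\label{eq:bary}
\Gamma(P)=\int\kb zz\d m_P\qquad\text{for $\pi$-almost every }P.
\end{equation}
Stationarity, \eqref{eq:pre} and the flow invariance of $g$ give
$$0=\gamma_j^{-1}\int\cA_jg\d\pi_j=\int\tr\big(\nabla g(P)\cD_j(P)\big)\d\pi_j+\int\Delta\d m_j.$$
In the limit, $\int\Delta\d m=0$. At points where $g(P)=0$ we have $\Delta\geq0$. Hence $\Delta=0$ holds $m$-almost everywhere.

Suppose $J=\supp P$ has size exactly $r$ and $\Delta(x,z,\theta)=0$. If $\theta>0$, then $|\supp P_\theta|\leq r$. If $\theta=0$, then
$$\Delta=\prod_{a\in J}|x_a|^2\sum_{b\notin J}|z_b|^2,$$
so $z\in\cc^J$. In both cases $\kb zz\in\cC(P)$. By \eqref{eq:bary}, $\Gamma(P)\in\cC(P)$ for $\pi$-almost every $P$ with $|\supp P|=r$.

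These $P$ form a flow invariant set, of positive measure by the choice of $r$. The condition $\Gamma(P)\in\cC(P)$ is semialgebraic, hence Borel. By invariance of $\pi$ and Fubini's theorem, some $P$ with $|\supp P|=r$ satisfies $\Gamma(P(t))\in\cC(P(t))$ for almost every $t$. This contradicts the assumption.
\end{proof}

For a set $J$ of indices, put $\varrho_J(t)=\max_{a,b\in J}|e^{i(E_a-E_b)t}-1|$.
\begin{lemma}\label{lem:count}
Let $\eta>0$, and let $(H,c)$ range over a compact set on which the $E_a$ are distinct. There are $t_0,C>0$ with the following property. Let $S$ be realizable and contain a state $P_0$ with $(P_0)_{aa}\geq\eta$ for all $a\in J$, where $|J|\geq2$. Assume that $t_0\leq T\leq1/(C\gamma)$ and that
$$\varrho_J(t)>C\sqrt{\gamma T}\qquad\text{for all }t\in(t_0,T].$$
Then $|S|\geq T/(C\gamma)$.
\end{lemma}
\begin{proof}
The constants below depend only on $\eta$ and the compact set. We fix $t_0$ first and take $C$ large at the end, which makes $\gamma$ and $\gamma T$ small. There is $v>0$ such that $\|[H,P_0(t)]\|\geq2v$ for all $t$.

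\emph{Step 1: time spent in one state.} Let $P\in S$ satisfy $\|[H,P]\|\geq v$. Put
$$u(P')=\frac{\tr\big(-i[H,P](P'-P)\big)}{\|[H,P]\|^2}.$$
By \eqref{eq:pre}, there is a constant $\delta>0$ such that $\cA u\geq1/2$ on $S\cap B(P,\delta)$ for small $\gamma$. By \eqref{eq:var},
$$\sum_{P''}\kappa(P',P'')\big(u(P'')-u(P')\big)^2\leq C_1\gamma\qquad\text{for all }P'\in S.$$
Let $\ell=40C_1\gamma$ and $h(u)=u/(|u|+\ell)$, so that $h'(u)=\ell/b^2$ with $b=|u|+\ell$. For all real $u,y$,
$$|h(u+y)-h(u)-h'(u)y|\leq10y^2/b^2=10y^2h'(u)/\ell.$$
For $|y|\leq b/2$, this holds because $|h''|\leq8/b^2$ on the segment from $u$ to $u+y$. For $|y|>b/2$, the left side is at most $2+|y|/b\leq 10y^2/b^2$.

It follows that $\cA(h\circ u)\geq h'(u)/4$ on $S\cap B(P,\delta)$. This is positive, and it equals $1/(4\ell)$ at $P$. Since $|h|\leq1$, Dynkin's formula shows that the chain started at $P$ spends an expected time at most $8\ell$ at $P$ before it leaves $B(P,\delta)$.

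\emph{Step 2: absence of late returns.} Fix $t_0>0$ such that every orbit of the flow moves by at most $\delta/2$ during a time $t_0$. Start the chain at $P_0$. By \eqref{eq:pre} and \eqref{eq:var},
$$e^{iHt}X_te^{-iHt}=P_0+\gamma\int_0^te^{iHt'}\cD(X_{t'})e^{-iHt'}\d t'+\Xi_t,$$
where $\Xi$ is a martingale with $\mathbb E\|\Xi_t\|^2\leq C_2\gamma t$. By Doob's inequality and $\gamma T\leq1$, the event
$$\mathcal G=\Big\{\sup_{t\leq T}\|X_t-P_0(t)\|\leq R\Big\},\qquad R=C_3\sqrt{\gamma T},$$
has probability at least $1/2$. For $C$ large, $R<\delta/4$, and every state $P$ visited during $[0,T]$ on $\mathcal G$ satisfies $\|[H,P]\|\geq v$.

Suppose that $\mathcal G$ occurs and $X_t=X_{t'}$ with $t<t'\leq T$. Then $\|P_0(t)-P_0(t')\|\leq2R$. Since $|(P_0)_{ab}|\geq\eta$ for $a,b\in J$, we get $\eta\varrho_J(t'-t)\leq2R$. If $C\geq2C_3/\eta$, this forces $t'-t\leq t_0$. Between $t$ and $t'$ the chain then stays within $2R+\delta/2<\delta$ of $X_t$.

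Thus, on $\mathcal G$, all visits to a state $P$ during $[0,T]$ take place between the first visit and the next exit from $B(P,\delta)$. We sum the occupation times over $P$ and use Step 1 with the strong Markov property. This gives $T/2\leq T\,\mathbb P(\mathcal G)\leq8\ell|S|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For (a), apply Lemma~\ref{lem:spread} with $s=1$ and Lemma~\ref{lem:count} with $T=t_0$. The condition on $\varrho_J$ is then void. The same argument proves (b) for $d=3$.

For (b) with $n=d-2\geq2$, Lemma~\ref{lem:spread} provides a state $P_0$ and a set $J=\{a_0,\dots,a_n\}$. Write $(E_{a_j}-E_{a_0})_{j=1}^n=\omega_1(1,\alpha)$. Suppose $t\geq t_0$ and $\varrho=\varrho_J(t)$ is smaller than a suitable constant. Then $|\omega_1|t=2\pi q+O(\varrho)$ for an integer $q$ with $1\leq q=O(t)$, and $\dist(q\alpha,\zz^{n-1})=O(\varrho)$. By \eqref{eq:dio}, for each $\tau>0$,
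$$\varrho_J(t)\geq C_\tau^{-1}t^{-\frac1{n-1}-\tau}\qquad\text{for all }t\geq t_0.$$
For any small $\epsilon>0$, the choice $T=\gamma^{-\frac{n-1}{n+1}+\epsilon}$ therefore satisfies the hypotheses of Lemma~\ref{lem:count} when $\gamma$ is small. Hence $N\geq C^{-1}\gamma^{-\frac{2n}{n+1}+\epsilon}$.
\end{proof}

\subsection{Upper bound: Proof of Theorem~\ref{thm:upper}}\label{sec:upper}
We place the ensemble near $F$, where the flow runs on tori of dimension $n=d-2$ instead of $d-1$. Fast short jumps reproduce this flow. The jumps of Lemma~\ref{lem:int} reproduce the dissipation and cancel all errors.

A \emph{normal field} on $F_a$ is a map
$$Y(P)=\zeta(x)\kb{e_a}x+\overline{\zeta(x)}\kb x{e_a},$$
where $\zeta$ is continuous and $\zeta(e^{i\phi}x)=e^{i\phi}\zeta(x)$. It is \emph{polynomial} if $\zeta$ is a linear combination of monomials $x^\beta\bar x^{\beta'}$ in the coordinates other than $a$, with $|\beta|=|\beta'|+1$.

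\begin{lemma}\label{lem:unif}
There exist $\delta>0$ and polynomial normal fields $Y_a$ on $F_a$, independent of $\gamma$, with the following property. If $P\in F_a$, $\|\tilde P-P\|\leq\delta$ and $S$ is $\delta$-dense for $F$, then
$$B\big(\cD(P)-Y_a(P),\delta\big)\subset\cone(S-\tilde P).$$
\end{lemma}
\begin{proof}
At each point $\kb{x_0}{x_0}$ of $F_a$, Lemma~\ref{lem:int}(ii) gives a normal vector, with coefficient $\zeta_0$. Extend it to the field $\zeta(x)=\zeta_0\langle x_0,x\rangle$. By Lemma~\ref{lem:stab} and continuity, this field has the required property on a neighborhood of the point, for some $\delta$. Take a finite subcover and the least $\delta$, and glue the fields by a partition of unity. The property persists because $\cone(S-\tilde P)$ is convex.

Now $\zeta(x)=\sum_bx_b\,(\bar x_b\zeta(x))$, and each $\bar x_b\zeta(x)$ is a continuous function of $P$. By the Stone--Weierstrass theorem, the glued field is within $\delta/2$ of a polynomial one. It remains to halve $\delta$.
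\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
\emph{Step 1: removing the normal field.} Fix $a$, and let $W$ be a polynomial normal field on $F_a$ with coefficient $w$. Consider the map
$$W\longmapsto\frac{\mathrm d}{\mathrm dt}\,e^{iHt}W(P(t))e^{-iHt}\Big|_{t=0}.$$
It multiplies the monomial $x^\beta\bar x^{\beta'}$ in $w$ by $i(E_a-\beta\cdot E+\beta'\cdot E)$. The integer coefficients in this combination of energies sum to zero, and that of $E_a$ is $1$. The factor is therefore nonzero, by rational independence of the gaps. So we can choose $W$ whose image is $Y_a$.

Let $\Psi_a(P)$ be the projector onto $x+\gamma w(x)e_a$. Then $\Psi_a(P)=P+\gamma W(P)+O(\gamma^2)$ in $C^2(F_a)$. Consequently, uniformly on $F_a$,
\begin{equation}\label{eq:avg}
\frac{\mathrm d}{\mathrm dt}\Psi_a(P(t))\Big|_{t=0}=-i[H,\Psi_a(P)]+\gamma Y_a(P)+O(\gamma^2).
\end{equation}

\emph{Step 2: the ensemble.} List the indices other than $a$ as $a_0,\dots,a_n$. Let $\theta\in\rr^n$ act on $F_a$ by multiplying $x_{a_j}$ by $e^{-i\theta_j}$ for $1\leq j\leq n$. Then $P(t)=(t\omega)\cdot P$, with $\omega_j=E_{a_j}-E_{a_0}$.

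Fix $\epsilon>0$, or $\epsilon=0$ if $n=1$. Apply Lemma~\ref{lem:clock} to $\omega$ with $\sigma=\delta'\gamma$, where the constant $\delta'>0$ is chosen below. This gives a lattice $\Lambda_a$, vectors $v_i\in\Lambda_a$ and rates $\kappa_i$. Let $B_a\subset F_a$ be a finite set, independent of $\gamma$, that is $\delta/2$-dense for $F_a$. Put
$$S=\bigcup_{a=1}^d\Psi_a(\Lambda_a\cdot B_a).$$
Since $2\pi\zz^n$ acts trivially, $|S|=O(\gamma^{-2n/(n+1)-\epsilon})$. For small $\gamma$ we have $\|\Psi_a(P)-P\|\leq\delta/2$ on $F_a$, so $S$ is $\delta$-dense for $F$.

\emph{Step 3: the rates.} Let $\tilde P=\Psi_a(P)$ with $P\in\Lambda_a\cdot B_a$. The matrix
$$Z=\sum_i\kappa_i\big(\Psi_a(v_i\cdot P)-\tilde P\big)$$
belongs to $\cone(S-\tilde P)$. The map $\theta\mapsto\Psi_a(\theta\cdot P)$ has uniformly bounded second derivatives. By Taylor's formula and Lemma~\ref{lem:clock}, $Z$ equals the left side of \eqref{eq:avg} up to $O(\delta'\gamma)$. Hence
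$$\cL(\tilde P)-Z=\gamma\big(\cD(P)-Y_a(P)+O(\gamma+\delta')\big),$$
with an implied constant independent of $\gamma$ and $\delta'$. For $\delta'$ and $\gamma$ small, Lemma~\ref{lem:unif} puts the right side in $\cone(S-\tilde P)$. So $\cL(\tilde P)\in\cone(S-\tilde P)$, and $S$ is realizable.
\end{proof}

\section{Examples}\label{sec:xpl}
In this section, $c_\star=\sum_{a\neq b}\kb{e_a}{e_b}$.

\subsection{A qutrit that no finite memory can track}
Take $d=3$, $H=\operatorname{diag}(0,1,2)$ and the single jump operator $c_\star$. For $a\neq b$, the vector $c_\star e_a$ has a nonzero component along the third basis vector, so the pair is transverse. For small $\gamma$ the generator is irreducible, and $N=\infty$. The same holds after any small perturbation of $H$ and $c_\star$.

\subsection{The effect of one additional jump operator}
Take $d=3$, $H=\operatorname{diag}(0,1,\sqrt2)$ and the nine jump operators $\kb{e_a}{e_b}$. Then $\cD(\rho)=\tr(\rho)\id-3\rho$ and $\Gamma(P)=Q$. The energy eigenstates form a realizable set, so $N\leq3$ for every $\gamma$. This shows that Theorem~\ref{thm:lower} needs a spreading assumption.

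Now add the jump operator $\epsilon c_\star$, with any fixed $\epsilon\neq0$. The generator remains elliptic and becomes $1$-spreading. Thus $N$ is of exact order $1/\gamma$ as $\gamma\to0$.

\subsection{The optimal exponent}
Let $d\geq3$ and let $H$ be Diophantine. Take the jump operators $c_\star$ and $\epsilon\kb{e_a}{e_b}$ for all $a,b$. For $\epsilon\neq0$ the generator is elliptic. For small $\epsilon$, Proposition~\ref{prop:spread} places it in the neighborhood of Theorem~\ref{thm:lower}(b). Hence
$$N=\gamma^{-2(d-2)/(d-1)+o(1)}.$$

\appendix
\section{Discretizing a linear flow on a torus}\label{app:clock}
We use the following transference theorem \cite{Ba}. For a lattice in $\rr^m$, the covering radius times the length of a shortest nonzero vector of the dual lattice is bounded by a constant depending only on $m$.

\begin{lemma}\label{lem:clock}
Let $\omega=\omega_1(1,\alpha)\in\rr^n$ with $\omega_1\neq0$, and assume $\alpha$ is Diophantine if $n\geq2$. Let $\epsilon>0$, or $\epsilon=0$ if $n=1$. There is $C>0$ such that, for every $\sigma\in(0,1)$, there exist a lattice $\Lambda\supset2\pi\zz^n$, finitely many $v_i\in\Lambda$ and $\kappa_i\geq0$ with
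$$\sum_i\kappa_iv_i=\omega,\qquad\sum_i\kappa_i|v_i|^2\leq C\sigma,\qquad[\Lambda:2\pi\zz^n]\leq C\sigma^{-\frac{2n}{n+1}-\epsilon}.$$
\end{lemma}
\begin{proof}
After rescaling and a change of sign, we may replace $2\pi\zz^n$ by $\zz^n$ and assume $\omega_1=1$. Put $m=\lceil1/\sigma\rceil$. If $n=1$, take $\Lambda=m^{-1}\zz$, $v_1=1/m$ and $\kappa_1=m$.

Let $n\geq2$ and $T=\sigma^{-\frac{n-1}{n+1}-\epsilon}$. It suffices to treat small $\sigma$, and $o(1)$ refers to $T\to\infty$. Dirichlet's theorem gives $1\leq q\leq T$ and $p\in\zz^{n-1}$ with $|q\alpha-p|=O(T^{-1/(n-1)})$. The first inequality in \eqref{eq:dio} implies $q\geq T^{1-o(1)}$. So $w=\alpha-p/q$ satisfies
$$|w|\leq T^{-\frac n{n-1}+o(1)}.$$

Consider the lattice $\Lambda'=\zz^{n-1}+\zz\,p/q$. Its dual consists of the $h\in\zz^{n-1}$ with $h\cdot p/q\in\zz$. Such an $h$ satisfies $\dist(h\cdot\alpha,\zz)\leq|h||w|$. If $h\neq0$, the second inequality in \eqref{eq:dio} gives $|h|\geq T^{\frac1{n-1}-o(1)}$. By transference, the covering radius $R$ of $\Lambda'$ is at most $T^{-\frac1{n-1}+o(1)}$.

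Choose $u_j\in\Lambda'$ within distance $R$ of $2nR$ times the $j$-th basis vector of $\rr^{n-1}$. The matrix with columns $u_j/(2nR)$ is within $1/2$ of the identity in operator norm. Hence $w=\sum_jb_ju_j$ with $\sum_j|b_j|=O(|w|/R)$, and
$$\sum_j|b_j||u_j|^2=O(|w|R)\leq T^{-\frac{n+1}{n-1}+o(1)}=O(\sigma).$$

Finally, let $v_0=(1,p/q)/m$ and $\Lambda=\zz^n+\zz v_0$. This lattice contains $\{0\}\times\Lambda'$, and $\zz^n$ has index at most $mq\leq2T/\sigma$ in it. We have
$$\omega=m\,v_0+\sum_j|b_j|\,\big(0,\operatorname{sign}(b_j)u_j\big)\qquad\text{and}\qquad m|v_0|^2=O(\sigma).$$
This decomposition has the required properties.
\end{proof}

\begin{thebibliography}{BCPT05}

\bibitem[Ban93]{Ba} W. Banaszczyk. New bounds in some transference theorems in the geometry of numbers. \emph{Math. Ann.} 296 (1993), 625--635.

\bibitem[BS17]{BS} A. C. Barato and U. Seifert. Coherence of biochemical oscillations is bounded by driving force and network topology. \emph{Phys. Rev. E} 95 (2017), 062409.

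\bibitem[BLV26]{BLV} T. Benoist, S. Lill and C. Vogel. Invariant measures of randomized quantum trajectories. arXiv preprint (March 2026).

\bibitem[BCPT05]{BCPT} E. G. Boman, D. Chen, O. Parekh and S. Toledo. On factor width and symmetric $H$-matrices. \emph{Linear Algebra Appl.} 405 (2005), 239--248.

\bibitem[DD46]{DD} N. Dmitriev and E. Dynkin. On characteristic roots of stochastic matrices. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 10 (1946), 167--184.

\bibitem[Eva77]{Ev} D. E. Evans. Irreducible quantum dynamical semigroups. \emph{Comm. Math. Phys.} 54 (1977), 293--297.

\bibitem[KW11]{KW} R. I. Karasik and H. M. Wiseman. How many bits does it take to track an open quantum system? \emph{Phys. Rev. Lett.} 106 (2011), 020406.

\bibitem[KD01]{KD} H. J. Kushner and P. Dupuis. \emph{Numerical Methods for Stochastic Control Problems in Continuous Time}. Second edition, Springer, 2001.

\bibitem[WW19a]{WWa} P. Warszawski and H. M. Wiseman. Symmetries and physically realizable ensembles for open quantum systems. \emph{New J. Phys.} 21 (2019), 053020.

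\bibitem[WW19b]{WWb} P. Warszawski and H. M. Wiseman. Open quantum systems are harder to track than open classical systems. \emph{Quantum} 3 (2019), 192.

\bibitem[WM10]{WM} H. M. Wiseman and G. J. Milburn. \emph{Quantum Measurement and Control}. Cambridge University Press, 2010.

\bibitem[WV01]{WV} H. M. Wiseman and J. A. Vaccaro. Inequivalence of pure state ensembles for open quantum systems: the preferred ensembles are those that are physically realizable. \emph{Phys. Rev. Lett.} 87 (2001), 240402.

\end{thebibliography}

\end{document}
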